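\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\widetilde{C}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Phat}{\widehat{\mathcal{P}}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bc}{{\bullet}}
\newcommand{\wc}{{\circ}}
\newcommand{\bt}{{\blacktriangle}}
\newcommand{\wt}{{\vartriangle}}

\title{Taut diagrams and the affine $C$ Temperley--Lieb algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Ernst proved that the Temperley--Lieb algebra of type $\C_n$ is isomorphic to an algebra of decorated diagrams, and that the isomorphism carries the monomial basis onto the admissible diagrams. We give a short proof of both statements for all $n\ge2$. The idea is to hold the decorations of a diagram against the side walls and pull the edges taut. The corresponding word can then be read off. Each generator occurs half as often as the diagram crosses a certain vertical line, and the order of the generators is given by the directions in which the edges leave the north nodes. This handles all fully commutative elements except those with a zigzag or a peak, and one formula handles those.

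\section*{Comments}

The result proved here (Theorem~\ref{main}) is the main theorem of Ernst's thesis \cite[Chapter 10]{thesis}, together with the basis theorem of \cite[Chapter 9]{thesis}. These were published in \cite{E2} and \cite{E1}, respectively. The present proof is related to earlier work as follows.

\begin{enumerate}[label=(\arabic*)]
\item Ernst classifies the weak star irreducible elements and inducts along weak star reductions. He shows separately, by case analysis, that the admissible diagrams are products of generators and span a subalgebra. In \cite[\S6]{E2} he asks for a shorter proof of injectivity.

\item Biagioli, Calussi and Fatabbi \cite{BCF} answered this question. They start from the classification of fully commutative heaps in \cite{BJN}, reduce each heap algorithmically to type $A$, and restore the loops and decorations by a second algorithm based on snake paths. A third algorithm inverts the map. Here one normal position for diagrams replaces these algorithms, and it gives admissibility, injectivity and surjectivity together.

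\item The division into zigzags, peaks and alternating words is due to Biagioli, Jouhet and Nadeau \cite[Theorem 3.4]{BJN}, and closely related lemmas appear in \cite[\S4.2]{thesis}. We prove the part that we need in Section~\ref{sec:words}.

\item Counting crossings with vertical lines is an idea of Fan and Green \cite{FG} in type $\widetilde A$. See \cite{EHS} for the factorization of type $A$ diagrams, and \cite{BFS} for a length function on decorated diagrams of type $\widetilde D$. The removal of bigons in Lemma~\ref{pull} is a standard device of surface topology.

\item Apart from the definitions of the two algebras, we use only the standard description of fully commutative elements quoted in Section~\ref{sec:fc} and elementary plane topology. We assume no faithfulness theorem, not even in type $A$ or $B$.
\end{enumerate}

\section{Fully commutative elements and Temperley--Lieb algebras}

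This section fixes our notation for words and defines the algebra to be represented. Throughout, $n\ge2$.

\subsection{Fully commutative elements}\label{sec:fc}

The Coxeter group $W(\C_n)$ has generators $s_1,\dots,s_{n+1}$. The order of $s_is_j$ is $4$ if $\{i,j\}$ is $\{1,2\}$ or $\{n,n+1\}$, is $3$ for the other pairs with $|i-j|=1$, and is $2$ if $|i-j|>1$. We write expressions as \textbf{words} in the letters $1,\dots,n+1$. A \textbf{factor} is a string of consecutive letters of a word. Letters $i,j$ \textbf{commute} if $|i-j|>1$. Two words are \textbf{equivalent}, written $x\sim y$, if they are related by a sequence of exchanges of neighboring commuting letters. The \textbf{forbidden} words are
\[
ii;\qquad iji\quad(|i-j|=1,\ 2\le i,j\le n);\qquad ijij\quad(\{i,j\}=\{1,2\}\text{ or }\{n,n+1\}).
\]
A word is \textbf{FC} if no equivalent word has a forbidden factor. By Tits' solution of the word problem \cite{Tits} and \cite[Proposition 2.1]{St}, the FC words are exactly the reduced expressions of the fully commutative elements. So the set $W_c$ of these elements is identified with the set of equivalence classes of FC words.

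Factors of FC words are FC. So are their reversals and their \textbf{mirror images} under $k\mapsto n+2-k$.

For $1\le k\le n$, the \textbf{restriction} $x[k,k+1]$ is obtained from $x$ by deleting all letters other than $k$ and $k+1$. The following fact is familiar from the theory of heaps \cite{Viennot}.

\begin{lemma}\label{restrict}
Words with the same restrictions are equivalent. Moreover, let $y_k$ be a word in $k,k+1$ for $1\le k\le n$, and suppose that $y_{k-1}$ and $y_k$ contain the letter $k$ equally often for $2\le k\le n$. Then some word has restrictions $y_1,\dots,y_n$.
\end{lemma}

\begin{proof}
Suppose that $x$ and $y$ have the same restrictions and that $x$ begins with $k$. The first $k$ in $y$ is preceded by no $k\pm1$, so it can be moved to the front. Delete it from both words and induct. For the second claim, start with $y_1$. For $k=2,\dots,n$ in turn, insert the letters $k+1$ among the letters $k$ as $y_k$ prescribes.
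\end{proof}

\subsection{A presentation for $\TL(\C_n)$}

Let $\TL(\C_n)$ be the unital $\Z[\delta]$-algebra with generators $b_1,\dots,b_{n+1}$ and relations
\begin{enumerate}[label=(\arabic*),nosep]
\item $b_i^2=\delta b_i$;
\item $b_ib_j=b_jb_i$ if $|i-j|>1$;
\item $b_ib_jb_i=b_i$ if $|i-j|=1$ and $2\le i,j\le n$;
\item $b_ib_jb_ib_j=2b_ib_j$ if $\{i,j\}=\{1,2\}$ or $\{n,n+1\}$.
\end{enumerate}
Extending scalars by $\delta\mapsto v+v^{-1}$ gives Graham's quotient of the Hecke algebra \cite{Graham}; see \cite[Proposition 2.6]{Green}.

For $w\in W_c$ with reduced word $i_1\cdots i_r$, the \textbf{monomial} $b_w$ is $b_{i_1}\cdots b_{i_r}$. The relations turn each forbidden factor into a multiple of a shorter word, so the monomials span $\TL(\C_n)$. Their linear independence is known, and will also follow from our proof.

\section{Diagram algebras}

We next recall Ernst's diagram algebra, following \cite[Chapter 8]{thesis} and \cite{E1}.

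\subsection{Decorated diagrams}

Take a rectangular box with \textbf{nodes} $1,\dots,n+2$ on its north face and $1',\dots,(n+2)'$ on its south face, where $k$ and $k'$ have abscissa $k$. A \textbf{drawing} consists of finitely many disjoint curves in the box, called \textbf{edges}. Some of them pair up all the nodes, and the others are \textbf{loops}. An edge from north to south is \textbf{propagating}. A \textbf{cup} joins two north nodes and a \textbf{cap} joins two south nodes. The number of cups is denoted by $\av$.

If $\av>0$, edges may carry \textbf{decorations} of two types, \textbf{closed} ($\bc,\bt$) and \textbf{open} ($\wc,\wt$), subject to one condition.
\begin{itemize}
\item[(D)] The drawing can be deformed, without creating crossings, so that all closed decorations touch the west wall and, simultaneously, all open decorations touch the east wall.
\end{itemize}
A \textbf{diagram} $d$ is an isotopy class of such drawings, except that when $\av(d)=1$ we also remember the vertical order of the decorations on the propagating edges. In that case we read them from top to bottom as a single word $u(d)$. Its closed letters lie on the leftmost of the $n$ propagating edges, and its open letters on the rightmost. Two decorations are \textbf{adjacent} if they are consecutive along an edge and, in case they belong to $u(d)$, are also consecutive in $u(d)$.

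The product $dd'$ is formed by stacking $d$ on top of $d'$. The algebra $\Phat$ is the $\Z[\delta]$-span of the diagrams modulo the following relations. For adjacent decorations,
\[
\bc\bc=\bt,\qquad \bc\bt=\bt\bc=2\,\bc,\qquad \wc\wc=\wt,\qquad \wc\wt=\wt\wc=2\,\wc,
\]
and a loop carrying nothing, or just one triangle, is replaced by the scalar $\delta$. A diagram is \textbf{irreducible} if it has no such loop and no two adjacent decorations of the same type.

\begin{lemma}\label{basis}
The irreducible diagrams form a basis of $\Phat$.
\end{lemma}

\begin{proof}
Give circles weight $1$ and triangles weight $2$. Define a linear map $\rho$ on the free module spanned by the diagrams as follows. Replace each maximal string of adjacent decorations of one type, of total weight $m$, by $2^{\lfloor(m-1)/2\rfloor}$ times a single decoration of that type: a circle if $m$ is odd, a triangle if $m$ is even. Then replace each removable loop by $\delta$.

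Stacking keeps adjacent decorations adjacent, so the ideal of relations is spanned by single applications of the relations. The map $\rho$ vanishes on each of these. Also, $\rho(d)$ is a multiple of an irreducible diagram, equals $d$ in $\Phat$, and is $d$ itself if $d$ is irreducible. The claim follows.
\end{proof}

\subsection{The algebra $\D_n$ and admissible diagrams}

Put $c_1=\bc$ and $c_{n+1}=\wc$, and let $c_i$ be empty for $2\le i\le n$. The \textbf{simple diagram} $d_i$ has a cup from $i$ to $i+1$ and a cap from $i'$ to $(i+1)'$, each carrying $c_i$. Its other edges are vertical and undecorated. Let $\D_n$ be the unital subalgebra of $\Phat$ generated by $d_1,\dots,d_{n+1}$. For a word $x=i_1\cdots i_r$, write $d_x=d_{i_1}\cdots d_{i_r}$.

\begin{definition}\label{adm}
An irreducible diagram $d$ is \textbf{admissible} if it satisfies the following.
\begin{enumerate}[label=(A\arabic*)]
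\item Every loop carries one $\bt$, one $\wt$, and nothing else.
\item Suppose $\av(d)>1$. Then one of these holds:
\begin{itemize}[nosep]
\item an edge joins $1$ to $1'$ and carries nothing or a single $\bt$, and $d$ has no $\bc$;
\item $d$ has exactly two $\bc$'s, one being the first decoration met from node $1$ and the other the first met from node $1'$.
\end{itemize}
The same is required of the nodes $n+2$, $(n+2)'$ and the open decorations.
\item Suppose $\av(d)=1$. Then $d$ has the cup of some $d_i$ and the cap of some $d_j$, and $u(d)=c_i\,t\,c_j$ for a possibly empty word $t$ in $\bt,\wt$. Four \textbf{exceptional} diagrams are also allowed: $i=j=1$ with $u(d)$ empty or $\bt$, and $i=j=n+1$ with $u(d)$ empty or $\wt$.
\end{enumerate}
\end{definition}

By (D), a loop as in (A1) cannot coexist with a propagating edge. So admissible diagrams with $\av\le1$ have no loops, and the only one with $\av=0$ is the identity.

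\begin{remark}
These are Ernst's axioms in their published form \cite{E1}, also reproduced in \cite[\S3]{BCF}. Condition (A3) expresses his five pictures of the western end, and their eastern analogues, as a formula. The wording in the thesis is slightly looser. For instance, its axiom (C4) omits the undecorated edge from $1$ to $1'$, which occurs in $d_2d_4$ for $n\ge4$.
\end{remark}

\section{Classification of the FC words}\label{sec:words}

The aim of this section is to put every FC word into one of a few shapes.

\subsection{Statement of theorem}

A nonempty word is a \textbf{walk} if any two neighboring letters differ by exactly $1$. A word is \textbf{wide} if some two neighboring letters commute. A word with no factor $ii$ is thus empty, a walk, or wide. Any word equivalent to a wide word is wide.

A \textbf{zigzag} is a walk that changes direction only at the letters $1$ and $n+1$. For $2\le i\le n$, the \textbf{peaks} are the zigzags
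\[
P_i=i\,(i-1)\cdots2\,1\,2\cdots(i-1)\,i,\qquad Q_i=i\,(i+1)\cdots n\,(n+1)\,n\cdots(i+1)\,i.
\]

A word is \textbf{alternating} if none of its restrictions has two equal neighboring letters. Let $y$ be a wide alternating word with smallest letter $i$ and largest letter $j$, so that $j\ge i+2$. If $i>1$, then $i$ occurs only once, because $y[i-1,i]$ alternates, and we may replace it by $P_i$. Likewise, if $j<n+1$, we may replace the unique $j$ by $Q_j$. An \textbf{expansion} of $y$ is the result of making neither, one, or both of these replacements. Making the same replacements in equivalent words gives equivalent words, by Lemma~\ref{restrict}.

\begin{theorem}\label{class}
An FC walk is a zigzag or one of the words $121$ and $(n+1)\,n\,(n+1)$. A wide FC word is equivalent to an expansion of a wide alternating word.
\end{theorem}

\subsection{Preparatory lemmas}

Each lemma below also holds in reversed and mirrored form.

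\begin{lemma}\label{turn}
If $2\le j\le n+1$ and $k\le j$, then $212\cdots j\,k$ is not FC, unless $(j,k)=(n+1,n)$.
\end{lemma}

\begin{proof}
This is clear if $k=j$. Otherwise, move the final $k$ to the left until it follows a $k+1$. This creates the factor $2121$ if $k=1$, and the forbidden factor $k\,(k+1)\,k$ if $2\le k<n$.
\end{proof}

\begin{lemma}\label{typeB}
Let $i\le n$. If an FC word in the letters $1,\dots,i$ contains $i$ more than once, then $i\ge2$ and the word is $P_i$.
\end{lemma}

\begin{proof}
We induct on $i$, the case $i=1$ being clear. Take two successive occurrences of $i$, and suppose that $i-1$ occurs $m$ times between them. If $m=0$, commutations produce $ii$, which is forbidden. If $m=1$, they produce $i\,(i-1)\,i$, so $i=2$ and the word has the factor $P_2$. If $m\ge2$, the factor between the two occurrences is $P_{i-1}$ by induction. In either of the last two cases the word has the factor $P_i$. By Lemma~\ref{turn}, no letter $k\le i$ can follow or precede this factor.
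\end{proof}

\begin{lemma}\label{twoturns}
An FC word with the factor $212\cdots n\,(n+1)\,n$ is a walk.
\end{lemma}

\begin{proof}
For $1\le j\le n$, put $Z_j=212\cdots n\,(n+1)\,n\cdots j$. Suppose that a factor $Z_j$ is followed by the letter $k$. The mirror image of Lemma~\ref{turn} excludes $k\ge j$, unless $(j,k)=(1,2)$. If $k\le j-2$, then $k$ commutes past $(n+1)\,n\cdots j$ and produces $212\cdots n\,k$, contrary to Lemma~\ref{turn}. So either $k=j-1$, which gives a factor $Z_{j-1}$, or $(j,k)=(1,2)$, which gives a factor that is the mirror image of $Z_n$.

Repeating this argument and its mirror image, we see that the word is a walk from the given factor $Z_n$ to its right end. The reversal of $Z_n$ is its mirror image, so the same holds on the left.
\end{proof}

\begin{lemma}\label{peak}
Let $x$ be a wide FC word, and suppose that $ii$ is a factor of $x[i,i+1]$ for some $i\le n$. Then $i\ge2$ and $x\sim yP_iz$, where all letters of $y$ and $z$ exceed $i$.
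\end{lemma}

\begin{proof}
No $i+1$ lies between the two occurrences of $i$, so all larger letters can be commuted out from between them. Lemma~\ref{typeB} then gives $i\ge2$ and $x\sim yP_iz$ for some $y,z$.

Suppose that $z=z_1kz_2$, where $k$ is the first letter of $z$ that is at most $i$. If $k<i$, then $k$ commutes past $z_1$, contrary to Lemma~\ref{turn}. If $k=i$, then $iz_1i=Q_i$ by the mirror image of Lemma~\ref{typeB}. But then $yP_iz$ is a walk by Lemma~\ref{twoturns}, although it is equivalent to a wide word. So all letters of $z$ exceed $i$. The claim for $y$ follows by reversal.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{class}]
Suppose that an FC walk changes direction at a letter other than $1$ and $n+1$. The three letters at that place are not forbidden, so they are $121$ or its mirror image. They make up the whole walk, since a further letter would produce $1212$, $2121$, or a mirror image of these.

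Now let $x$ be a wide FC word. Let $i\le n$ be largest such that $ii$ is a factor of $x[i,i+1]$, and put $i=1$ if there is no such letter. Let $j\ge2$ be smallest such that $jj$ is a factor of $x[j-1,j]$, and put $j=n+1$ if there is none. By Lemma~\ref{peak}, if $i>1$, the letters of $x$ that are at most $i$ form $P_i$. In particular, $kk$ is not a factor of $x[k-1,k]$ for $2\le k\le i$, and so $i<j$. Likewise, if $j<n+1$, the letters that are at least $j$ form $Q_j$.

Form $y$ from $x$ by deleting all letters below $i$ or above $j$, the second $i$ if $i>1$, and the second $j$ if $j<n+1$. By the choice of $i$ and $j$, the only possible equal neighbors in $x[k,k+1]$ for $i\le k<j$ are the pairs $ii$ and $jj$ that we have just shortened. Hence $y$ is alternating.

In $y$, replace $i$ by $P_i$ if $i>1$, and $j$ by $Q_j$ if $j<n+1$. The result has the same restrictions as $x$, so it is equivalent to $x$. If $y$ were a walk, the result would be a walk too. Therefore $y$ is wide.
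\end{proof}

\section{The admissible diagrams}

We now match the words appearing in Theorem~\ref{class} with the admissible diagrams. Walks account for $\av=1$, and expansions for $\av>1$.

\subsection{Diagrams of walks}

If $|i-j|=1$, then in $d_id_j$ the cap of $d_i$ and the cup of $d_j$ become part of one propagating edge. By induction, stacking the simple diagrams along a walk $i_1\cdots i_r$ gives the loop-free diagram with $\av=1$ that has the cup of $d_{i_1}$, the cap of $d_{i_r}$, and
\begin{equation}\label{walk}
u=(c_{i_1}c_{i_2})(c_{i_2}c_{i_3})\cdots(c_{i_{r-1}}c_{i_r}).
\end{equation}
For a wide word, on the other hand, we get $\av>1$. Indeed, $d_id_j$ has only $n-2$ propagating edges when $|i-j|>1$, and stacking never increases their number.

\begin{proposition}\label{aone}
The map $x\mapsto d_x$ is a bijection from the set consisting of the zigzags, $121$ and $(n+1)\,n\,(n+1)$ onto the admissible diagrams with $\av=1$.
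\end{proposition}

\begin{proof}
By \eqref{walk}, the words $1$, $121$, $n+1$ and $(n+1)\,n\,(n+1)$ give the four exceptional diagrams. Any other zigzag, from $i$ to $j$ say, gives $u=c_i\,t\,c_j$, where $t$ lists its turns: $\bt$ for a turn at $1$ and $\wt$ for a turn at $n+1$. A zigzag visits $1$ and $n+1$ alternately, so the types in $u$ alternate. The diagram is therefore irreducible and admissible.

Conversely, let $i,j,t$ be such that the types in $c_i\,t\,c_j$ alternate. Then exactly one zigzag starts at $i$, turns as $t$ prescribes, and ends at $j$, since it must move monotonically between these letters. It is not one of the four words above.
\end{proof}

\subsection{Taut drawings}

For $1\le k\le n+1$, let $\ell_k$ be the vertical line with abscissa $k+\frac12$. These lines cut the box into strips $S_1,\dots,S_{n+2}$, where $S_k$ contains the nodes $k$ and $k'$. We call $S_1$ and $S_{n+2}$ the \textbf{outer} strips and the others \textbf{inner}. We take drawings transverse to the lines, which cut the edges into \textbf{arcs}.

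\begin{definition}
A drawing is \textbf{taut} if it satisfies the following.
\begin{enumerate}[label=(T\arabic*)]
\item An inner strip contains no decoration, no loop, and no arc with both ends on the same line.
\item Either $S_1$ contains only an undecorated edge from $1$ to $1'$, or the drawing meets $\ell_1$ in points $p_1,\dots,p_{2m}$, numbered from the top, and $S_1$ contains exactly these arcs:
\begin{itemize}[nosep]
\item arcs from $1$ to $p_1$ and from $p_{2m}$ to $1'$, each carrying one $\bc$;
\item an arc from $p_{2h}$ to $p_{2h+1}$ carrying one $\bt$, for each $1\le h<m$.
\end{itemize}
The same is required of $S_{n+2}$ and $\ell_{n+1}$, with open decorations.
\end{enumerate}
\end{definition}

We identify two taut drawings if, in every strip, their arcs pair the boundary points in the same way. Such drawings are isotopic.

Draw $d_i$ so that its cup and cap each cross $\ell_i$ once, nothing else crosses a line, and any decorations lie in an outer strip. The \textbf{standard drawing} of a word is obtained by stacking these pictures and applying $\bc\bc=\bt$ and $\wc\wc=\wt$ on each arc of the outer strips.

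\begin{lemma}\label{taut}
The taut drawings are exactly the standard drawings of alternating words.
\end{lemma}

\begin{proof}
The standard drawing of any word $x$ satisfies (T2). Its part in an inner strip $S_k$ depends only on $x[k-1,k]=i_1\cdots i_r$. If $r=0$, it is an edge from $k$ to $k'$. Otherwise, its arcs join node $k$ to the cup of the letter $i_1$, the cap of each $i_h$ to the cup of $i_{h+1}$, and the cap of $i_r$ to node $k'$. The cup and cap of $i_h$ are met on the line $\ell_{i_h}$. So (T1) holds if $x$ is alternating.

Conversely, take a taut drawing. There are $2k$ nodes west of $\ell_k$, so the drawing crosses $\ell_k$ an even number of times, say $2m_k$. Consider an inner strip $S_k$. If an arc joins $k$ to $k'$, it separates the two sides, and by (T1) there are no other arcs. In this case let $y_{k-1}$ be the empty word.

Otherwise, $S_k$ contains $h\ge0$ arcs running from side to side, an arc from node $k$ above them, and an arc from node $k'$ below them. Let $y_{k-1}$ be the alternating word of length $h+1$ in $k-1,k$ whose first letter indexes the line reached from node $k$. That line is crossed an even number of times, so it is also reached from $k'$ exactly when $h$ is even. Thus the last letter of $y_{k-1}$ indexes the line reached from $k'$.

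In both cases $S_k$ looks as described in the first paragraph for the restriction $y_{k-1}$. In particular, $y_{k-1}$ has $m_{k-1}$ letters $k-1$ and $m_k$ letters $k$. By Lemma~\ref{restrict}, some word $x$ has restrictions $y_1,\dots,y_n$. It is alternating, and its standard drawing agrees with the given one in every inner strip. By (T2), it does so in the outer strips too.
\end{proof}

Call an admissible diagram with $\av>1$ \textbf{plain} if it has no edge from $1$ to $1'$ carrying just one $\bt$, and no edge from $n+2$ to $(n+2)'$ carrying just one $\wt$.

\begin{lemma}\label{read}
If $x$ is a wide alternating word, then $d_x$ is a plain admissible diagram, and it determines $x$ up to equivalence.
\end{lemma}

\begin{proof}
The standard drawing of $x$ is taut, represents $d_x$, and has $\av>1$. By (T1), an edge never turns back in an inner strip. So an edge that leaves one outer strip either ends at a node of an inner strip or runs straight across to the other outer strip. By (T2), decorations that are consecutive along an edge therefore have opposite types.

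It also follows that a loop consists of passes from $\ell_1$ to $\ell_{n+1}$, joined by arcs in the outer strips that each carry a triangle. The passes are disjoint, so they meet both lines in the same order. The joining arcs connect neighboring crossing points. Hence the highest pass of the loop is joined to the second highest at both ends, and the loop carries just one $\bt$ and one $\wt$. Thus the diagram is irreducible and satisfies (A1). By (T2), it satisfies (A2) and is plain.

Call the nodes and decorations \textbf{stations}. The diagram itself tells us the strip of each station: $S_k$ for nodes $k$ and $k'$, $S_1$ for a closed decoration, and $S_{n+2}$ for an open one. Between consecutive stations, an edge crosses each line separating their strips once, and crosses no other line. So $d_x$ determines
\begin{itemize}[nosep]
\item the number of crossings with $\ell_k$, which is twice the number of letters $k$ in $x$;
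\item the first line, if any, crossed by the edge leaving node $k$, which for $2\le k\le n+1$ gives the first letter of $x[k-1,k]$.
\end{itemize}
An alternating word in two letters is determined by its length and its first letter. Hence $d_x$ determines all restrictions of $x$, and Lemma~\ref{restrict} applies.
\end{proof}

\begin{lemma}\label{pull}
Every plain admissible diagram $d$ has a taut drawing.
\end{lemma}

\begin{proof}
Since $\av(d)>1$, every isotopy is allowed. We first arrange (T2). Use (D) to draw $d$ with all decorations touching their walls. By (A1), every loop then touches both walls.

If an undecorated edge joins $1$ to $1'$, it cuts the rest of $d$ off from the west wall. Take a small neighborhood of the region between this edge and the wall. Otherwise, since $d$ is plain, the second alternative of (A2) holds. Detach the two $\bc$'s from the wall and slide them along their edges until they are close to $1$ and $1'$. Take a thin neighborhood of the part of the boundary that runs from $1$ to $1'$ along the west wall. It meets $d$ in a short arc at $1$, a short arc around each $\bt$, and a short arc at $1'$, in this order.

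Do the same in the east, and deform the two neighborhoods onto $S_1$ and $S_{n+2}$. The resulting drawing satisfies (T2) and has no decorations in the inner strips. Among all drawings of $d$ with these two properties, choose one with the fewest crossings with the lines.

Every loop is decorated, so none lies in an inner strip. Suppose that an arc in an inner strip has both ends on $\ell_k$. Choose an innermost such arc, so that the disc it bounds with $\ell_k$ contains no other part of the drawing. If $2\le k\le n$, both strips bordering $\ell_k$ are inner. Pushing the arc across $\ell_k$ then removes two crossings, contrary to our choice. If $k=1$, both ends of the arc continue into $S_1$. The arc then either connects two adjacent closed decorations or completes a loop carrying a single $\bt$. Both are impossible, as $d$ is irreducible. The case $k=n+1$ is symmetric. So (T1) holds.
\end{proof}

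\subsection{Diagrams of wide words}

\begin{proposition}\label{abig}
The map $x\mapsto d_x$ induces a bijection from the equivalence classes of expansions of wide alternating words onto the admissible diagrams with $\av>1$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{pull} and~\ref{taut}, every plain admissible diagram is $d_y$ for an alternating word $y$. This word is wide, since the empty word and the walks give $\av\le1$. Together with Lemma~\ref{read}, this gives a bijection between classes of wide alternating words and plain admissible diagrams.

By (A2), every admissible diagram with $\av>1$ arises in exactly one way from a plain one by making neither, one, or both of two changes:
\begin{itemize}[nosep]
\item put a $\bt$ on an undecorated edge from $1$ to $1'$;
\item put a $\wt$ on an undecorated edge from $n+2$ to $(n+2)'$.
\end{itemize}
Every diagram obtained in this way is admissible.

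The first change is available for $d_y$ exactly when $y$ omits the letter $1$, that is, when its smallest letter $i$ exceeds $1$. By \eqref{walk}, $d_{P_i}$ is $d_i$ with a $\bt$ on the edge from $1$ to $1'$. In each of $d_2,\dots,d_{n+1}$ this edge is present and undecorated. So replacing $i$ by $P_i$ makes precisely the first change. Symmetrically, replacing the largest letter $j$ by $Q_j$ makes precisely the second. The two changes thus correspond to the two replacements that define an expansion.
\end{proof}

\begin{example}
Let $n=3$. Let $d$ have the cups and caps of $d_2$ and $d_4$, and an edge from $1$ to $1'$ carrying $\bc\wt\bc$. When $d$ is taut, this edge crosses every line twice, and the cups and caps add two crossings each to $\ell_2$ and $\ell_4$. So the letters $1,2,3,4$ occur $1,2,1,2$ times. The edges at nodes $2,3,4$ leave toward the east, west and east. The restrictions are therefore $212$, $232$ and $434$, and $d=d_2d_4d_1d_3d_2d_4$.

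If the edge from $1$ to $1'$ carries a single $\bt$ instead, the underlying plain diagram is $d_2d_4$. Replacing $2$ by $P_2$ gives $d=d_2d_1d_2d_4$.
\end{example}

\section{Main results}

It remains to translate the two bijections into a statement about algebras.

\subsection{The homomorphism $\theta$}

\begin{proposition}
The assignment $b_i\mapsto d_i$ defines a surjective homomorphism $\theta:\TL(\C_n)\to\D_n$.
\end{proposition}

\begin{proof}
The product $d_i^2$ is $d_i$ together with a loop carrying $c_ic_i$, which gives relation (1). Relation (2) is an isotopy. Relations (3) and (4) follow from \eqref{walk} and the identities $\bc\bc\bc=2\,\bc$ and $\wc\wc\wc=2\,\wc$. The map is surjective by the definition of $\D_n$.
\end{proof}

\subsection{Proof of main result}

\begin{theorem}[Ernst]\label{main}
For every $n\ge2$, the map $\theta:\TL(\C_n)\to\D_n$ is an isomorphism of $\Z[\delta]$-algebras, and $w\mapsto\theta(b_w)$ is a bijection from $W_c$ onto the set of admissible diagrams. In particular, the admissible diagrams form a basis of $\D_n$, and each is the image of exactly one element of the monomial basis.
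\end{theorem}

\begin{proof}
By Theorem~\ref{class}, every element of $W_c$ has a reduced word that is empty, or is one of the walks in Proposition~\ref{aone}, or is one of the expansions in Proposition~\ref{abig}. These three kinds of words give $\av=0$, $\av=1$ and $\av>1$, respectively. By the two propositions, $\theta(b_w)$ is an admissible diagram for each $w\in W_c$, and distinct elements give distinct diagrams. These diagrams are linearly independent by Lemma~\ref{basis}. Since the monomials span $\TL(\C_n)$, they form a basis and $\theta$ is injective. Hence $\theta$ is an isomorphism.

By the same two propositions, every admissible diagram is a product of simple diagrams, the identity being the empty product. It therefore lies in $\D_n$, which is spanned by the diagrams $\theta(b_w)$. By Lemma~\ref{basis}, it must be one of them.
\end{proof}

\end{document}
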